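\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage{microtype}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\red}{red}

\newtheoremstyle{beweis}{10pt}{10pt}{\normalfont}{0pt}{\bfseries}{:}{5pt plus 1pt minus 1pt}{}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{bsp}[theo]{Example}
\theoremstyle{beweis}
\newtheorem*{prf}{Proof}

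\begin{document}

\title[Kernels modulo $p^m$ for purely inseparable extensions]{The behavior of Kato--Milne cohomology modulo $p^m$ under purely inseparable field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be an arbitrary purely inseparable extension in characteristic $p$. We compute the kernel of the restriction map $H^{n+1}_{p^\infty}(F)\to H^{n+1}_{p^\infty}(E)$ in every degree. This extends Albert's theorem on $p$-algebras and gives each kernel $H^{n+1}_{p^m}(E/F)$ as the $p^m$-torsion of an explicit group. By a theorem of Sobiech, the kernel is generated by symbols if $m=1$. We show that it is generated by symbols for all $E/F$ of exponent at most $e$ if and only if $\min\{m,n,e\}=1$ or $m\geq ne-1$. In all other cases there are modular counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about the Kato--Milne cohomology groups $H^{n+1}_{p^m}(F)$ of a field of characteristic $p$ is to find the classes which are split by a given extension $E/F$. These classes form the kernel $H^{n+1}_{p^m}(E/F)$. In this paper we study it for all $m\le\infty$, all $n\ge1$ and all purely inseparable extensions $E=F(\sqrt[p^{m_i}]{b_i}\mid i\in I)$, modular or not. In Theorem \ref{main} we prove
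$$H^{n+1}_{p^\infty}(E/F)=\sum_{s=1}^{n}\ \sum_{i_1<\ldots<i_s} H^{n+1-s}_{p^{m_{i_1}+\ldots+m_{i_s}}}(F)\,\{b_{i_1},\ldots,b_{i_s}\},$$
and $H^{n+1}_{p^m}(E/F)$ is the $p^m$-torsion of this group. We then ask whether the kernel modulo $p^m$ is generated by the symbols of $H^{n+1}_{p^m}(F)$ which it contains. Theorem \ref{class} gives the exact range. The answer is yes for all extensions of exponent at most $e$ if and only if
$$\min\{m,n,e\}=1\quad\text{or}\quad m\geq ne-1,$$
and it is yes for all extensions with $r$ generators if and only if $\min\{m,n,r\}=1$. For $n=1$ and for $e=1$, explicit generators for every $m$ are listed in Corollary \ref{n1} and Theorem \ref{e1}.

The case $m=1$ is the main theorem of Sobiech \cite{Sob}, which for $p=2$ was also found by Aravire, Laghribi and O'Ryan \cite{ALO}. For $m>1$ the closest earlier work is that of Aravire, Jacob and O'Ryan \cite{AJO2}. They determine $H^{n+1}_{p^m}(E/F)$ for all $m,n$ when $E/F$ is simple. They also show that for modular $E/F$ and $m$ larger than the exponent, $H^2_{p^m}(E/F)$ is the sum of the kernels of the simple subextensions. For $n=1$ the displayed formula is a classical theorem of Albert \cite[Ch.~VII, Theorem 28]{Alb}. For $n\geq 2$ the summands with $s\geq2$ cannot be omitted, so the simple subextensions no longer account for the kernel (Example \ref{sharp}).

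We note that Sobiech's theorem is used in our proofs and is not reproved here. Moreover, if $m,n,e,r\geq 2$ and $m\le ne-2$, we describe the kernel only as a torsion subgroup and not by a list of generators. Theorem \ref{class} shows that no list of symbols can serve for all extensions of exponent $e$ in this range.

\section{A short review of Kato--Milne cohomology}

General references for this section are \cite{Kat2}, \cite{Izh2} and \cite{AJO1}. All fields have characteristic $p>0$, and $0\in\NN$. The exponent of a purely inseparable extension $E/F$ is the least $e$ with $E^{p^e}\subset F$.

For $m\geq1$ and $n\geq0$, the group $H^{n+1}_{p^m}(F)$ is the quotient of $W_m(F)\otimes (F^*)^{\otimes n}$ by the subgroup generated by the elements
\begin{itemize}
\item $\big((x_1^p,\ldots,x_m^p)-(x_1,\ldots,x_m)\big)\otimes a_1\otimes\ldots\otimes a_n$,
\item $(0,\ldots,0,a_1,0,\ldots,0)\otimes a_1\otimes\ldots\otimes a_n$,
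\item $w\otimes a_1\otimes\ldots\otimes a_n$ with $a_i=a_j$ for some $i\neq j$.
\end{itemize}
These groups commute with directed unions of fields. We put $H^j_{p^m}(F):=0$ if $j\leq0$ or $m=0$. Appending slots to a class $\alpha$ defines a product $\alpha\{a_1,\ldots,a_s\}$, which is multilinear and alternating in $a_1,\ldots,a_s\in F^*$. An element $\chi\{a_1,\ldots,a_n\}$ with $\chi\in H^1_{p^m}(F)$ is a \emph{symbol of level $m$}. The class of $(x,0,\ldots,0)$ in $H^1_{p^m}(F)$ is written $[x]_m$.

Shifting and truncating Witt vectors gives exact sequences
$$0\to H^{n+1}_{p^m}(F)\to H^{n+1}_{p^{m+l}}(F)\to H^{n+1}_{p^l}(F)\to0,$$
see \cite[Lemma 6.2]{Izh1} or \cite[Theorem 2.31]{AJO1}. We treat the shifts as inclusions and denote the union by $H^{n+1}_{p^\infty}(F)$. In particular, a symbol of level $m$ is also a symbol of every higher level. Since $p(x_1,\ldots,x_{m+1})=(0,x_1^p,\ldots,x_m^p)$, the group $H^{n+1}_{p^m}(F)$ is exactly the $p^m$-torsion of $H^{n+1}_{p^\infty}(F)$, and we have the rules
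$$p^lH^{n+1}_{p^{m+l}}(F)=H^{n+1}_{p^m}(F),\qquad p^l[x]_{m+l}=[x]_m,\qquad [a]_m\{a\}=0 .$$
They will be used without comment. The first one shows that $H^{n+1}_{p^\infty}(F)$ is divisible.

For $m\leq\infty$ and an extension $E/F$, the restriction of $\alpha\in H^{n+1}_{p^m}(F)$ is denoted by $\alpha_E$, and the kernel of the restriction by $H^{n+1}_{p^m}(E/F)$. For finite $m$, we say that this kernel is \emph{generated by symbols} if it is generated by the symbols of level $m$ which lie in it.

\begin{lem}\label{basic}
Let $E/F$ be purely inseparable.
\begin{enumerate}
\item[(i)] The map $H^{n+1}_{p^\infty}(F)\to H^{n+1}_{p^\infty}(E)$ is surjective, and it is bijective for $n=0$.
\item[(ii)] If $E/F$ is finite, then $[E:F]$ annihilates $H^{n+1}_{p^\infty}(E/F)$.
\end{enumerate}
\end{lem}

\begin{prf}
Both facts are standard. The fields $E$ and $F$ have the same absolute Galois group $G$, and $H^1_{p^m}(F)=H^1(G,\ZZ/p^m)$. This proves (i) for $n=0$. Given a symbol $\chi\{a_1,\ldots,a_n\}$ over $E$, choose a power $q$ of $p$ with all $a_i^q\in F$ and a class $\chi'\in H^1_{p^\infty}(F)$ with $q^n\chi'_E=\chi$. The symbol is then the restriction of $\chi'\{a_1^q,\ldots,a_n^q\}$.

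For (ii), let $F_s$ be a separable closure of $F$ and let $K_n$ be Milnor $K$-theory. There is a natural isomorphism $H^{n+1}_{p^m}(F)\cong H^1(G,K_n(F_s)/p^m)$, see \cite{Kat2}, \cite{BK}, \cite{Izh2}. The norm $K_n(E\otimes_FF_s)\to K_n(F_s)$ is $G$-equivariant, and restriction followed by the norm is multiplication by $[E:F]$. \hfill$\square$
\end{prf}

For $m=1$ we also use differential forms. The group $H^{n+1}_p(F)$ is the cokernel of the Artin--Schreier map $\wp:\Omega^n_F\to\Omega_F^n/\de\Omega_F^{n-1}$. We write $\overline\omega$ for the class of a form $\omega$. The symbol $[x]_1\{a_1,\ldots,a_n\}$ is the class of $x\dlog a_1\w\ldots\w\dlog a_n$.

Suppose that $F$ has a finite $p$-basis $t_1,\ldots,t_N$, and put $\theta_i:=\dlog t_i$. Let $\Sigma_n$ be the set of $n$-element subsets of $\{1,\ldots,N\}$, viewed as increasing tuples and ordered lexicographically. The wedge products $\theta_\sigma$ with $\sigma\in\Sigma_n$ are a basis of $\Omega^n_F$. For $\cS\subset\Sigma_n$, let $\Omega_\cS$ be the $F$-span of the $\theta_\sigma$ with $\sigma\in\cS$. The spaces $\Omega_{<\delta}$ and $\Omega_{\leq\delta}$ are defined accordingly. For $u=\sum u_\sigma\theta_\sigma$ we put $u^{[p]}:=\sum u_\sigma^p\theta_\sigma$, and we lift $\wp$ to $\Omega^n_F$ by $\wp(u):=u^{[p]}-u$.

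For $\kappa\in\{0,\ldots,p-1\}^N$ put $t^\kappa:=\prod t_i^{\kappa_i}$ and $\theta(\kappa):=\sum\kappa_i\theta_i$. A form has \emph{weight} $\kappa$ if all its coefficients lie in $F^pt^\kappa$. Every form is uniquely a sum $\omega=\sum_\kappa\omega^{(\kappa)}$ with $\omega^{(\kappa)}$ of weight $\kappa$, and
\begin{equation}\label{weight}
\de\omega^{(\kappa)}=\theta(\kappa)\w\omega^{(\kappa)} .
\end{equation}
So $\de$ preserves weights, and exact forms have no part of weight $0$.

We close this section with the two results on the case $m=1$ that we need. The first is a version of Kato's lemma \cite[Lemma 2]{Kat1} which holds over every field.

\begin{lem}[{\cite[Lemma 3.2]{Sob}}]\label{kato}
Let $x\in F$ and $\delta\in\Sigma_n$ satisfy $(x^p-x)\theta_\delta\in\Omega_{<\delta}+\de\Omega_F^{n-1}$. Then $x\theta_\delta$ is congruent modulo $\Omega_{<\delta}$ to a sum $\nu$ of forms $\dlog a_1\w\ldots\w\dlog a_n$. In particular, $\wp(\nu)$ is exact.
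\end{lem}

\begin{theo}[{\cite[Proposition 3.6, Theorem 3.13, Corollary 3.18]{Sob}}]\label{sob}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] For $b\in F^*$ we have $H^{n+1}_p(F(\sqrt[p]{b})/F)=H^n_p(F)\{b\}$.
\item[(ii)] Let $E=F(\sqrt[p^{m_1}]{b_1},\ldots,\sqrt[p^{m_r}]{b_r})$ with $b_i\in F\setminus F^p$ and $m_i\geq1$. Then every element of $H^{n+1}_p(E/F)$ is a sum of symbols
$$[a^{p^t}b_1^{k_1}\cdots b_r^{k_r}]_1\{a,a_2,\ldots,a_n\}$$
with $a,a_2,\ldots,a_n\in F^*$ and $t,k_1,\ldots,k_r\in\NN$ such that $p^{t+1}\mid k_ip^{m_i}$ for all $i$.
\end{enumerate}
\end{theo}

\section{The kernel $H^{n+1}_{p^\infty}(E/F)$ for purely inseparable extensions}

We adjoin one root at a time, as in the classical proof of Albert's theorem. That proof uses the fact that a character of the larger field descends to a character of the same order. In higher degrees a class still descends by Lemma \ref{basic}, but its order may grow. The following lemma controls this growth.

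\begin{lem}\label{lift}
Let $b\in F^*$, $L=F(\sqrt[p^e]{b})$ and $j\geq1$. Assume that $H^j_{p^\infty}(L/F)=H^{j-1}_{p^e}(F)\{b\}$. Then every $\gamma\in H^j_{p^s}(L)$ can be written as
$$\gamma=(\gamma'+\gamma''\{b\})_L\quad\text{with }\gamma'\in H^j_{p^s}(F),\ \gamma''\in H^{j-1}_{p^{s+e}}(F).$$
\end{lem}

\begin{prf}
By Lemma \ref{basic}(i), we have $\gamma=\tilde\gamma_L$ for some $\tilde\gamma\in H^j_{p^\infty}(F)$. The class $p^s\tilde\gamma$ is split by $L$, so it lies in $H^{j-1}_{p^e}(F)\{b\}=p^sH^{j-1}_{p^{s+e}}(F)\{b\}$. Write $p^s\tilde\gamma=p^s\gamma''\{b\}$ accordingly. Then $\gamma':=\tilde\gamma-\gamma''\{b\}$ is annihilated by $p^s$. \hfill$\square$
\end{prf}

Next we check that the assumption of the lemma always holds. The kernels of simple extensions are known from \cite{AJO2}. We give a short proof of the form that we need.

\begin{pro}\label{simple}
For $b\in F^*$, $e\geq1$ and $n\geq0$, we have
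$$H^{n+1}_{p^\infty}(F(\sqrt[p^e]{b})/F)=H^n_{p^e}(F)\{b\}.$$
\end{pro}

\begin{prf}
Both sides vanish for $n=0$, so let $n\geq1$. The right hand side is split, because $b$ becomes a $p^e$-th power. We prove the other inclusion by induction on $e$, for all fields and all degrees at once. The case $e=1$ follows from Lemma \ref{basic}(ii) and Theorem \ref{sob}(i).

Let $e>1$, put $\beta:=\sqrt[p]{b}$ and $L:=F(\beta)$, and let $\alpha$ lie in the kernel. By induction, $\alpha_L=\gamma\{\beta\}$ with $\gamma\in H^n_{p^{e-1}}(L)$. By the case $e=1$, Lemma \ref{lift} applies to $L/F$ and gives $\gamma=(\gamma'+\gamma''\{b\})_L$ with $\gamma'\in H^n_{p^{e-1}}(F)$. Choose $\delta\in H^n_{p^e}(F)$ with $p\delta=\gamma'$. Since $\gamma''_L\{b,\beta\}=p\gamma''_L\{\beta,\beta\}=0$, we get
$$\alpha_L=p\delta_L\{\beta\}=(\delta\{b\})_L .$$
Hence $\alpha-\delta\{b\}\in H^n_p(F)\{b\}$, again by the case $e=1$. \hfill$\square$
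\end{prf}

\begin{defi}
Let $I$ be a totally ordered set, and let $b_i\in F^*$ and $m_i\geq1$ be given for $i\in I$. For a finite subset $J=\{i_1<\ldots<i_s\}$ of $I$, we put
$$\{b_J\}:=\{b_{i_1},\ldots,b_{i_s}\}\quad\text{and}\quad m_J:=m_{i_1}+\ldots+m_{i_s}.$$
\end{defi}

We can now prove the general formula. The elements $b_i$ need not be $p$-independent.

\begin{theo}\label{main}
Let $E=F(\sqrt[p^{m_i}]{b_i}\mid i\in I)$ with $b_i\in F^*$ and $m_i\geq1$, and let $n\geq1$. Then $H^{n+1}_{p^\infty}(E/F)$ is equal to
$$\cK:=\sum_{\substack{J\subset I\\ 1\leq|J|\leq n}}H^{n+1-|J|}_{p^{m_J}}(F)\{b_J\}.$$
For every finite $m$ we have $H^{n+1}_{p^m}(E/F)=\{\alpha\in\cK\mid p^m\alpha=0\}$, and the cokernel of $H^{n+1}_{p^m}(F)\to H^{n+1}_{p^m}(E)$ is isomorphic to $\cK/p^m\cK$.
\end{theo}

\begin{prf}
Put $\beta_i:=\sqrt[p^{m_i}]{b_i}$. We have $(\gamma\{b_J\})_E=p^{m_J}\gamma_E\{\beta_J\}$, so $\cK$ is split by $E$.

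Conversely, let $\alpha$ be split by $E$. It is split by a finite subextension, so we may assume $I=\{1,\ldots,r\}$ and use induction on $r$. The case $r=1$ is Proposition \ref{simple}. For $r>1$ put $L:=F(\beta_1)$. The induction hypothesis for $E/L$ gives
$$\alpha_L=\sum_{J}\gamma_J\{b_J\}\quad\text{with }\gamma_J\in H^{n+1-|J|}_{p^{m_J}}(L),$$
where $J\subset\{2,\ldots,r\}$ and $1\le|J|\leq n$. By Proposition \ref{simple} and Lemma \ref{lift}, we can write $\gamma_J=(\gamma_J'+\gamma_J''\{b_1\})_L$ with
$$\gamma'_J\in H^{n+1-|J|}_{p^{m_J}}(F),\qquad\gamma_J''\in H^{n-|J|}_{p^{m_1+m_J}}(F).$$
Here $\gamma''_J=0$ if $|J|=n$. Thus
$$\alpha':=\sum_J\big(\gamma'_J\{b_J\}+\gamma''_J\{b_{\{1\}\cup J}\}\big)$$
lies in $\cK$ and satisfies $\alpha'_L=\alpha_L$. Proposition \ref{simple} now gives $\alpha-\alpha'\in H^n_{p^{m_1}}(F)\{b_1\}\subset\cK$.

Together with Lemma \ref{basic}(i), this yields an exact sequence
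$$0\to\cK\to H^{n+1}_{p^\infty}(F)\to H^{n+1}_{p^\infty}(E)\to0$$
with divisible middle term. The snake lemma for multiplication by $p^m$ gives the remaining assertions. \hfill$\square$
\end{prf}

\begin{coro}\label{stable}
In Theorem \ref{main}, assume $m_i\leq e$ for all $i$, and put $\mu:=\max\{m_J\mid |J|\leq n\}\leq ne$. Then $p^\mu\cK=0$. For all $m\geq\mu$, the kernel $H^{n+1}_{p^m}(E/F)$ is equal to $\cK$ and is generated by symbols.
\end{coro}

The bound $p^\mu$ is attained for every choice of the $m_i$, as Example \ref{sharp} will show.

\section{Generators of the kernels $H^{n+1}_{p^m}(E/F)$}

For $m<\mu$, a sum of generators of $\cK$ can be annihilated by $p^m$ although its terms are not. In this section we find generators of the $p^m$-torsion in the following cases:
\begin{itemize}
\item $n=1$ or $r=1$,
\item $E/F$ has exponent $1$,
\item $E/F$ has exponent at most $e$ and $m=ne-1$.
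\end{itemize}
Every class in the kernel is split by a finite subextension, so it suffices to treat finite extensions. We begin with the summands of $\cK$ for which $|J|=1$. For simple extensions, it was observed in \cite{AJO2} that the generators for $m=1$ come from relations at higher level. Equation \eqref{swap} below is a relation of this kind.

\begin{pro}\label{first}
Let $b_1,\ldots,b_r\in F\setminus F^p$, let $m_1,\ldots,m_r,n\geq1$, and put $\cA:=\sum_iH^n_{p^{m_i}}(F)\{b_i\}$. The $p^m$-torsion of $\cA$ is generated by the symbols
\begin{equation}\label{gen}
[a^{p^t}b_1^{k_1}\cdots b_r^{k_r}]_s\{a,a_2,\ldots,a_n\}
\end{equation}
with $a,a_2,\ldots,a_n\in F^*$, $1\leq s\leq m$ and $t,k_1,\ldots,k_r\in\NN$ such that $p^{s+t}\mid k_ip^{m_i}$ for all $i$.
\end{pro}

\begin{prf}
Put $x:=a^{p^t}b_1^{k_1}\cdots b_r^{k_r}$. Expanding $[x]_{s+t}\{x\}=0$ gives
\begin{equation}\label{swap}
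[x]_s\{a\}=-\sum_{i=1}^rk_i[x]_{s+t}\{b_i\}.
\end{equation}
Since $p^{m_i}$ annihilates $k_i[x]_{s+t}$, the symbols \eqref{gen} lie in $\cA$.

For the converse we use induction on $m$, starting with the trivial case $m=0$. Let $\alpha\in\cA$ with $p^m\alpha=0$. The class $p^{m-1}\alpha$ lies in $H^{n+1}_p(F)$ and is split by the field $F(\sqrt[p^{m_i-m+1}]{b_i}\mid m_i\geq m)$. By Theorem \ref{sob}(ii), it is a sum of symbols $[x]_1\{a,a_2,\ldots,a_n\}$ with $x$ as above, where $k_i=0$ if $m_i<m$ and $p^{t+1}\mid k_ip^{m_i-m+1}$ otherwise. Hence $p^{m+t}\mid k_ip^{m_i}$ for all $i$, and each $[x]_m\{a,a_2,\ldots,a_n\}$ is of the form \eqref{gen}. Subtracting these symbols from $\alpha$ leaves an element of $\cA$ which is annihilated by $p^{m-1}$. \hfill$\square$
\end{prf}

\begin{coro}\label{n1}
Let $E=F(\sqrt[p^{m_1}]{b_1},\ldots,\sqrt[p^{m_r}]{b_r})$ with $b_i\in F\setminus F^p$ and $m_i\ge 1$. If $\min\{m,n,r\}=1$, then $H^{n+1}_{p^m}(E/F)$ is generated by the symbols \eqref{gen}.
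\end{coro}

\begin{prf}
For $n=1$ or $r=1$, Theorem \ref{main} gives $H^{n+1}_{p^\infty}(E/F)=\cA$. For $m=1$, use Theorem \ref{sob}(ii) and $\cA\subset\cK$. \hfill$\square$
\end{prf}

Here the case $m=1$ is Sobiech's theorem, and the kernel for $r=1$ was first determined in \cite{AJO2}.

For the other two cases we need to know the relations modulo $p$ between the summands of $\cK$. Let $F$ have a finite $p$-basis $t_1,\ldots,t_N$. We call $\cS\subset\Sigma_n$ \emph{stable} if $(\sigma\setminus\{j\})\cup\{i\}\in\cS$ whenever $j\in\sigma\in\cS$, $i\notin\sigma$ and $i<j$. Initial segments of $\Sigma_n$ are stable, and so are unions of stable sets.

\begin{lem}\label{rel}
Let $\cS\subset\Sigma_n$ be stable and let $\omega\in\Omega_\cS$ satisfy $\overline\omega=0$. Then $\omega$ is the sum of a form $\wp(u)$ with $u\in\Omega_\cS$ and of forms
\begin{equation}\label{exact}
a^pt^\kappa\,\theta(\kappa)\w\theta_{\sigma\setminus\{j\}}\quad\text{with }a\in F^*,\ j\in\sigma\in\cS\text{ and }\kappa_i=0\text{ for }i>j.
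\end{equation}
\end{lem}

\begin{prf}
For a weight $\kappa\neq0$, let $j=j(\kappa)$ be the largest index with $\kappa_j\neq0$. Let $P_\kappa$ be the endomorphism of the exterior $\FF_p$-algebra on $\theta_1,\ldots,\theta_N$ which fixes $\theta_i$ for $i\neq j$ and satisfies
$$P_\kappa(\theta_j)=\theta_j-\kappa_j^{-1}\theta(\kappa)=-\kappa_j^{-1}\sum_{i<j}\kappa_i\theta_i .$$
Put $P_0:=\mathrm{id}$, and define an $F^p$-linear map $P:\Omega_F^n\to\Omega^n_F$ by $P(t^\kappa\theta_\sigma):=t^\kappa P_\kappa(\theta_\sigma)$. It has the following properties.
\begin{enumerate}
\item[(a)] $P$ annihilates exact forms, by \eqref{weight} and $P_\kappa(\theta(\kappa))=0$.
\item[(b)] $P(\Omega_\cT)\subset\Omega_\cT$ for every stable set $\cT$.
\item[(c)] If $\kappa\neq0$ and $j=j(\kappa)\in\sigma$, then
$$(1-P)(a^pt^\kappa\theta_\sigma)=\pm\kappa_j^{-1}a^pt^\kappa\,\theta(\kappa)\w\theta_{\sigma\setminus\{j\}}.$$
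In all other cases the left hand side is zero. In particular, the image of $1-P$ consists of exact forms.
\end{enumerate}

Write $\omega=\wp(u)+\de v$. Suppose $u\notin\Omega_\cS$, and let $\delta$ be the largest index outside $\cS$ with $u_\delta\neq0$. The set $\cT:=\cS\cup\{\sigma\mid\sigma<\delta\}$ is stable and does not contain $\delta$. The form $\zeta:=(u_\delta^p-u_\delta)\theta_\delta$ lies in $\Omega_\cT+\de\Omega^{n-1}_F$. By (a) and (b), we get
$$P(\zeta)\in\Omega_\cT\cap\Omega_{\leq\delta}=\Omega_{<\delta},$$
so $\zeta\in\Omega_{<\delta}+\de\Omega_F^{n-1}$ by (c). Lemma \ref{kato} provides a form $\nu\in u_\delta\theta_\delta+\Omega_{<\delta}$ such that $\wp(\nu)$ is exact. We replace $u$ by $u-\nu$ and change $v$ accordingly. All indices outside $\cS$ which occur in the new $u$ are smaller than $\delta$. After finitely many steps we have $u\in\Omega_\cS$.

Now $\omega-\wp(u)$ is exact and lies in $\Omega_\cS$. By (a) it is equal to its image under $1-P$, and by (c) this image is a sum of forms \eqref{exact}. \hfill$\square$
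\end{prf}

For fixed $n\geq1$ and $b_1,\ldots,b_r\in F^*$, and for $0\le s\le n$, we put
$$\cB_s(l):=\sum_{|J|=s}H^{n+1-s}_{p^l}(F)\{b_J\}.$$

\begin{lem}\label{lower}
Let $b_1,\ldots,b_r$ be $p$-independent, $1\leq s\leq n$ and $m\geq1$. Every $\alpha\in\cB_s(m+1)$ with $p^m\alpha=0$ is a sum of symbols of level $m$, each of which lies in $\cB_s(m+1)\cap\cB_{s-1}(m)$.
\end{lem}

\begin{prf}
The data and the relation $p^m\alpha=0$ are defined over a finitely generated subfield. So we may assume that $F$ has a finite $p$-basis $t_1,\ldots,t_N$ with $t_i=b_i$ for $i\leq r$. The group $\cB_s(m)$ is generated by symbols of the required kind, so we may work modulo this group.

Let $\cS$ be the set of all $\sigma\in\Sigma_n$ with at least $s$ elements in $\{1,\ldots,r\}$. It is stable. Consider the map
$$\Psi:\Omega_\cS\to\cB_s(m+1)/\cB_s(m),\qquad\sum_\sigma x_\sigma\theta_\sigma\mapsto\sum_\sigma[x_\sigma]_{m+1}\{t_\sigma\}.$$
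Multiplication by $p^m$ identifies $H^j_{p^{m+1}}(F)/H^j_{p^m}(F)$ with $H^j_p(F)$. For $j=1$, this shows that $\Psi$ is additive and annihilates $\wp(\Omega_\cS)$. For $j=n+1-s$, it shows that this quotient is generated by the classes $[x]_{m+1}\{t_\tau\}$ with $\tau\in\Sigma_{n-s}$, so $\Psi$ is surjective.

Choose $\omega\in\Omega_\cS$ such that $\Psi(\omega)$ is the class of $\alpha$. Then $\overline\omega=p^m\alpha=0$. By Lemma \ref{rel}, it remains to compute $\Psi$ on a form \eqref{exact}. Its image is represented by
$$\sum_{i\leq j}\kappa_i[a^pt^\kappa]_{m+1}\{t_i\}\{t_{\sigma\setminus\{j\}}\}=-[a^pt^\kappa]_m\{a\}\{t_{\sigma\setminus\{j\}}\},$$
where the equality follows from $[a^pt^\kappa]_{m+1}\{a^pt^\kappa\}=0$. The left hand side lies in $\cB_s(m+1)$ because $\cS$ is stable. The right hand side is a symbol of level $m$ in $\cB_{s-1}(m)$. \hfill$\square$
\end{prf}

Every extension of exponent $1$ is generated by $p$-th roots of $p$-independent elements. The next result therefore covers all finite extensions of exponent $1$.

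\begin{theo}\label{e1}
Let $E=F(\sqrt[p]{b_1},\ldots,\sqrt[p]{b_r})$ with $p$-independent $b_1,\ldots,b_r\in F$. For all $m,n\geq1$ we have
$$H^{n+1}_{p^m}(E/F)=\sum_{1\leq|J|\leq\min\{m,n\}}H^{n+1-|J|}_{p^{|J|}}(F)\{b_J\}.$$
\end{theo}

\begin{prf}
By Theorem \ref{main}, the right hand side lies in the kernel, and every $\alpha$ in the kernel can be written as $\alpha_1+\ldots+\alpha_s$ with $\alpha_i\in\cB_i(i)$ and $s\leq n$. If $s>m$, then $p^{s-1}$ annihilates $\alpha,\alpha_1,\ldots,\alpha_{s-1}$ and hence also $\alpha_s$. Lemma \ref{lower} gives $\alpha_s\in\cB_{s-1}(s-1)$. So we can lower $s$ until $s\leq m$. \hfill$\square$
\end{prf}

\begin{theo}\label{top}
Let $E/F$ be purely inseparable of exponent at most $e$, and let $m,n\geq1$ with $m\geq ne-1$. Then $H^{n+1}_{p^m}(E/F)$ is generated by symbols.
\end{theo}

\begin{prf}
We may assume $E=F(\sqrt[p^e]{b_1},\ldots,\sqrt[p^e]{b_r})$ with $b_i\in F^*$, and by Corollary \ref{stable} we may assume $m=ne-1$. Let $U$ be the subgroup generated by the symbols of level $m$ which are split by $E$. Theorem \ref{main} gives $H^{n+1}_{p^\infty}(E/F)=\sum_{s=1}^n\cB_s(se)$, and we have $\cB_s(se)\subset U$ for $s<n$. Hence every $\alpha\in H^{n+1}_{p^m}(E/F)$ is congruent modulo $U$ to a sum of classes
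\begin{equation}\label{topgen}
\chi\{b_{i_1},\ldots,b_{i_n}\}\quad\text{with }\chi\in H^1_{p^{m+1}}(F).
\end{equation}

Number the $b_i$ so that $b_1,\ldots,b_h$ is a maximal $p$-independent subfamily. We claim that the indices larger than $h$ can be removed from \eqref{topgen} modulo $U$. After permuting the slots, suppose $i_1>h$. Then $\dlog b_{i_1}$ is an $F$-linear combination of $\dlog b_1,\ldots,\dlog b_h$. So there are $\chi_1,\ldots,\chi_h\in H^1_{p^{m+1}}(F)$ such that
$$\gamma:=\chi\{b_{i_1}\}-\sum_{j=1}^h\chi_j\{b_j\}$$
is annihilated by $p^m$. This class is split by $E':=F(\sqrt[p^{m+1}]{b_1},\ldots,\sqrt[p^{m+1}]{b_r})$. Like every finite purely inseparable extension, $E'/F$ can be generated by roots of elements of $F\setminus F^p$. By Corollary \ref{n1} and Theorem \ref{main} in degree $2$, the class $\gamma$ is therefore a sum of symbols of level $m$ which lie in
$$H^2_{p^\infty}(E'/F)=\sum_{j=1}^rH^1_{p^{m+1}}(F)\{b_j\}.$$
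Their products with $\{b_{i_2},\ldots,b_{i_n}\}$ are symbols of level $m$ in $\cB_n(m+1)=\cB_n(ne)$. Thus $\gamma\{b_{i_2},\ldots,b_{i_n}\}\in U$, and repeating this step proves the claim.

So $\alpha$ is congruent modulo $U$ to a sum $\alpha'$ of classes \eqref{topgen} with all indices at most $h$. We have $p^m\alpha'=0$. Lemma \ref{lower}, applied to $b_1,\ldots,b_h$ with $s=n$, shows $\alpha'\in U$. \hfill$\square$
\end{prf}

\section{Kernels which are not generated by symbols}

In this last section we show that the ranges found above cannot be enlarged. We will detect classes over a Laurent series field by their polar parts.

Let $k$ be a field with a finite $p$-basis, and put $L:=k((\pi))$ and $\cO:=k[[\pi]]$. Adding $\pi$ to a $p$-basis of $k$ gives a $p$-basis $t_1,\ldots,t_N$ of $L$ with $\cO=\bigoplus_\kappa\cO^pt^\kappa$. Put
$$M^n:=\bigoplus_{\sigma\in\Sigma_n}\cO\,\theta_\sigma\subset\Omega^n_L,\qquad V:=M^1/\pi M^1=k\dlog\pi\oplus\Omega^1_k .$$
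For $j\in\ZZ$, the module $\pi^jM^n$ contains the weight components of its elements, and $\de$ maps it into $\pi^jM^{n+1}$. We have $M^n/\pi M^n=\bigwedge^nV$. For $z\in L^*$, the form $\dlog z$ lies in $M^1$, and we denote its image in $V$ by $\lambda(z)$. If $z$ is a unit with residue $\bar z$, then $\lambda(z)=\dlog\bar z\in\Omega^1_k$. If $z$ is a uniformizer, then $\lambda(z)\notin\Omega^1_k$.

We call a class in $H^{n+1}_p(L)$ \emph{tame} if it has a representative in $M^n$, and \emph{wild} otherwise. The tame classes form a subgroup. For $j\geq1$ and $\omega\in\pi^{-j}M^n$, let $\rho_j(\omega)\in\bigwedge^{n+1}V$ be the image of $\pi^j\de\omega$. This is Kato's refined Swan conductor, and the next lemma is known (see \cite{Kat2}, \cite{Kat3}, \cite{Izh1}). We include a proof in our notation.

\begin{lem}\label{swan}
Let $j\geq1$ and $\omega\in\pi^{-j}M^n$. Then $\rho_j(\omega)=0$ if and only if $\overline\omega$ has a representative in $\pi^{1-j}M^n$.
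\end{lem}

\begin{prf}
Assume that there is such a representative. Subtracting it does not change $\rho_j(\omega)$, so we may assume $\omega=u^{[p]}-u+\de v$. The part of weight $0$ of this equation is $u^{[p]}=\omega^{(0)}+u^{(0)}$. If $u$ had pole order $i\geq j$, the left hand side would have pole order $pi$, and the right hand side would have pole order at most $i$. Hence $u\in\pi^{1-j}M^n$ and $\de\omega=-\de u\in\pi^{1-j}M^{n+1}$.

Conversely, assume $\de\omega\in\pi^{1-j}M^{n+1}$. We treat each weight separately. We have $\omega^{(0)}=u^{[p]}$ for a form $u$ of pole order at most $j/p<j$, and $u$ has the same class as $\omega^{(0)}$. For $\kappa\neq0$, choose an $L$-linear form on $\Omega^1_L$ which maps all $\theta_i$ into $\FF_p$ and $\theta(\kappa)$ to $1$. Let $\iota$ be the associated contraction. It preserves weights, so \eqref{weight} gives
$$\omega^{(\kappa)}=\de\big(\iota\,\omega^{(\kappa)}\big)+\iota\big(\de\omega^{(\kappa)}\big).$$
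The first term is exact and the second lies in $\pi^{1-j}M^n$. \hfill$\square$
\end{prf}

For $\xi\in\Omega^n_k$ we have $\rho_1(\pi^{-1}\xi)=-\lambda(\pi)\w\xi+\de\xi$. Therefore
\begin{equation}\label{wild}
\overline{\pi^{-1}\xi}\ \text{ is wild for every nonzero }\xi\in\Omega^n_k .
\end{equation}

\begin{bsp}\label{sharp}
Let $F=\FF_p(b_1,\ldots,b_r,Z_1,\ldots,Z_n)((\pi))$ with variables $b_i,Z_i$, and let $E=F(\sqrt[p^{m_1}]{b_1},\ldots,\sqrt[p^{m_r}]{b_r})$. For $1\leq|J|\leq n$, the class
$$[\pi^{-1}]_{m_J}\{Z_1,\ldots,Z_{n-|J|}\}\{b_J\}$$
is split by $E$ and has order exactly $p^{m_J}$ by \eqref{wild}. So the bound $p^\mu$ in Corollary \ref{stable} is optimal. If $n,r\geq2$, then $\mu$ exceeds the exponent $e$ of $E/F$, whereas the kernel of every simple subextension is annihilated by $p^e$. For all $m>e$, the group $H^{n+1}_{p^m}(E/F)$ is thus strictly larger than the sum of these kernels.
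\end{bsp}

For a wild class $\alpha$, choose a representative $\omega\in\pi^{-j}M^n$ with $j$ minimal and put $\rho(\alpha):=\rho_j(\omega)$. By Lemma \ref{swan}, this element is well defined and nonzero. Applying the lemma to $\omega\w\dlog z_1\w\ldots\w\dlog z_s$, we obtain
\begin{equation}\label{ann}
\alpha\{z_1,\ldots,z_s\}=0\quad\Longrightarrow\quad\rho(\alpha)\w\lambda(z_1)\w\ldots\w\lambda(z_s)=0 .
\end{equation}
For an $L$-subspace $A\subset\Omega^1_L$, let $\red(A)$ be the image of $A\cap M^1$ in $V$. Since $A\cap M^1$ is a direct summand of $M^1$, we have $\dim_k\red(A)=\dim_LA$.

\begin{lem}\label{symb}
Let $\alpha=\chi\{a_1,\ldots,a_n\}$ be a wild symbol of level $1$ over $L$, and put $A:=\sum_iL\,\de a_i$. Then $\dim A=n$, and $\rho(\alpha)=v_0\w v_1\w\ldots\w v_n$ for some $v_0\in V$ and some basis $v_1,\ldots,v_n$ of $\red(A)$.
\end{lem}

\begin{prf}
Since $\alpha\neq0$, the elements $a_i$ are $p$-independent. Hence $\dim A=n$, and $L':=L^p(a_1,\ldots,a_n)$ has degree $p^n$ over the complete discretely valued field $L^p$. This degree is the product of the ramification index, which is $1$ or $p$, and the residue degree. The residue field of $L'$ lies between $k^p$ and $k$. Lift a $p$-basis of this field over $k^p$ to $L'$, and in the ramified case add a uniformizer of $L'$, which is then a uniformizer of $L$. This gives $z_1,\ldots,z_n\in L'$ such that the vectors $v_i:=\lambda(z_i)$ are linearly independent.

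We have $\de z_i\in A$. So the $v_i$ are a basis of $\red(A)$, and $\alpha\{z_i\}=0$. By \eqref{ann} we get $\rho(\alpha)\w v_i=0$ for all $i$, so $\rho(\alpha)$ is divisible by $v_1\w\ldots\w v_n$. \hfill$\square$
\end{prf}

We now construct the extensions. Fix integers $n,r\geq2$, $g,h\geq1$ and $\varepsilon_3,\ldots,\varepsilon_n\geq0$ with
\begin{equation}\label{size}
p^{hr-2}>n,
\end{equation}
and put $q:=p^h$ and $\varepsilon:=\varepsilon_3+\ldots+\varepsilon_n$. Let $k$ be the rational function field over $\FF_p$ in the variables
$$X_1,\ldots,X_r,\qquad Y_{lj}\ \ (l=1,2;\ j=0,\ldots,n),\qquad Z_3,\ldots,Z_n .$$
Let $k_0$ be the subfield generated by the $X_i^q$, the $Y_{lj}$ and the $Z_i$. Put
$$F:=k_0((\pi))\subset L:=k((\pi)).$$
Then $L=F(X_1,\ldots,X_r)$, $L^q\subset F$ and $[L:F]=q^r$. By \eqref{size} we can choose $n+1$ distinct monomials $T_0,\ldots,T_n$ of the form $X_1^{i_1}\cdots X_r^{i_r}$, where $0\leq i_1,\ldots,i_r<q$ and $p$ divides $i_1$ and $i_2$. They are linearly independent over $k_0$, and each $\de T_j$ is a combination of $\de X_3,\ldots,\de X_r$. For $l=1,2$ and $i=3,\ldots,r$, define
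$$\eta_l:=\sum_{j=0}^nT_j\,\de Y_{lj},\qquad c_l:=\sum_{j=0}^nT_jY_{lj}+\pi^2X_l,\qquad c_i:=X_i .$$
For $l=1,2$ we then have
\begin{equation}\label{dc}
\eta_l+\de(\pi^2X_l)=\de c_l-\sum_{j=0}^nY_{lj}\,\de T_j\ \in\ \sum_{i=1}^rL\,\de c_i .
\end{equation}

Read in $\Omega^1_{L/F}$, equation \eqref{dc} shows that the $\de c_i$ span this space. Since $L/F$ is finite and purely inseparable, we get $L=F(c_1,\ldots,c_r)$. Read in $V$, it shows that
$$C:=\sum_{i=1}^rk\,\lambda(c_i)\quad\text{has the basis}\quad\eta_1,\eta_2,\de X_3,\ldots,\de X_r .$$
In particular, $c_1,\ldots,c_r,Z_3,\ldots,Z_n$ are $p$-independent in $L$. Finally, put $b_i:=c_i^q\in F$ and
\begin{align*}
E_0&:=L\big(\sqrt[p^g]{c_1},\ldots,\sqrt[p^g]{c_r}\big)=F\big(\sqrt[p^{g+h}]{b_1},\ldots,\sqrt[p^{g+h}]{b_r}\big),\\
E&:=E_0\big(\sqrt[p^{\varepsilon_3}]{Z_3},\ldots,\sqrt[p^{\varepsilon_n}]{Z_n}\big).
\end{align*}
We have $[E:F]=p^{(g+h)r+\varepsilon}$. Hence the $b_i$, together with the $Z_i$ for which $\varepsilon_i>0$, are $p$-independent in $F$, and $E/F$ is modular. In the next two propositions we write $\cK:=H^{n+1}_{p^\infty}(E/F)$.

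\begin{pro}\label{exist}
There is a class $\tau\in H^{n+1}_p(F)\cap p^{g+\varepsilon}\cK$ such that $\tau_L$ is wild.
\end{pro}

\begin{prf}
Put
$$\tau_0:=\sum_{i,j=0}^n\big[(\pi^{-1}T_iT_jY_{1i}Y_{2j})^q\big]_1\{Y_{1i},Y_{2j}\}\in H^3_p(F).$$
Over $L$, this is the class of $\pi^{-1}\eta_1\w\eta_2$. If we replace each $\eta_l$ by $\eta_l+\de(\pi^2X_l)$, this form changes by an element of $\pi M^2$. Its class does not change, since $\pi\cO\subset\wp(L)$ by Hensel's lemma. By \eqref{dc} and $g+1\leq2g$, we get
$$(\tau_0)_L\in\sum_{i<j}H^1_p(L)\{c_i,c_j\}=p^g\sum_{i<j}H^1_{p^{g+1}}(L)\{c_i,c_j\}\subset p^gH^3_{p^\infty}(E_0/L).$$
By Lemma \ref{basic}(i), the group $H^3_{p^\infty}(E_0/F)$ maps onto $H^3_{p^\infty}(E_0/L)$. Hence
$$\tau_0\in p^gH^3_{p^\infty}(E_0/F)+H^3_{p^\infty}(L/F).$$
We apply Theorem \ref{main} to $L=F(\sqrt[p^h]{b_1},\ldots,\sqrt[p^h]{b_r})$ and to $E_0$. Since $g+h|J|\leq(g+h)|J|$ for $J\neq\varnothing$, the second summand is contained in the first. So $\tau_0=p^g\alpha_0$ for a class $\alpha_0$ which is split by $E_0$.

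Choose $\alpha_1\in H^3_{p^\infty}(F)$ with $p^\varepsilon\alpha_1=\alpha_0$, and put $\alpha:=\alpha_1\{Z_3,\ldots,Z_n\}$. Then
$$\alpha_E=(\alpha_0)_E\big\{\sqrt[p^{\varepsilon_3}]{Z_3},\ldots,\sqrt[p^{\varepsilon_n}]{Z_n}\big\}=0 .$$
So $\tau:=p^{g+\varepsilon}\alpha=\tau_0\{Z_3,\ldots,Z_n\}$ lies in $H^{n+1}_p(F)\cap p^{g+\varepsilon}\cK$. The class $\tau_L$ is wild by \eqref{wild}, applied to $\xi=\eta_1\w\eta_2\w\dlog Z_3\w\ldots\w\dlog Z_n$. \hfill$\square$
\end{prf}

\begin{pro}\label{tame}
If a symbol $\alpha$ of level $1$ over $F$ lies in $p^{g+\varepsilon}\cK$, then $\alpha_L$ is tame.
\end{pro}

\begin{prf}
Write $\alpha=\chi\{a_1,\ldots,a_n\}$ with $a_i\in F^*$, and suppose that $\alpha_L$ is wild. We have $\alpha_L\in p^{g+\varepsilon}H^{n+1}_{p^\infty}(E/L)$. In the formula of Theorem \ref{main} for $E/L$, every summand whose index set involves at most one of the $c_i$ is annihilated by $p^{g+\varepsilon}$. Therefore
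$$\alpha_L\in\sum_{i<j}H^{n-1}_{p^\infty}(L)\{c_i,c_j\},$$
and so $\alpha_L\{c_J\}=0$ for every $J\subset\{1,\ldots,r\}$ with $|J|=r-1$.

Take $A$ and $v_0,\ldots,v_n$ as in Lemma \ref{symb}. The span $S$ of the $v_i$ has dimension $n+1$ and contains $\red(A)$ as a hyperplane. By \eqref{ann}, any $r-1$ of the vectors $\lambda(c_i)$ are linearly dependent modulo $S$. So the image of $C$ in $V/S$ has dimension at most $r-2$, which means $\dim(C\cap S)\geq2$. It follows that there is a nonzero vector
$$\eta\in C\cap\red(A).$$

Now we use that the $a_i$ lie in $F$. This field has the $p$-basis consisting of $\pi$, the $X_i^q$, the $Y_{lj}$ and the $Z_i$. So in $\Omega^1_L$, each $\de a_i$ is an $F$-linear combination of the forms
\begin{equation}\label{coord}
\dlog\pi,\quad\de Y_{lj},\quad\de Z_i .
\end{equation}
The intersection of $\sum_iF\,\de a_i$ with $M^1$ is a direct summand of rank $n$ of the free $k_0[[\pi]]$-module on these forms. A basis of it reduces to $n$ vectors of $V$ which are $k_0$-linear combinations of \eqref{coord}. These vectors are independent over $k_0$, hence over $k$, so they are a basis of $\red(A)$.

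Consequently $\eta$ is a $k$-linear combination of \eqref{coord}, and its coefficients span a $k_0$-subspace of $k$ of dimension at most $n$. Since $\eta\in C$ involves no $\de X_i$, we have $\eta=f_1\eta_1+f_2\eta_2$ with $f_1,f_2\in k$ and $f_l\neq0$ for some $l$. But then the coefficients $f_lT_0,\ldots,f_lT_n$ of $\eta$ are $n+1$ elements which are linearly independent over $k_0$. This is a contradiction. \hfill$\square$
\end{prf}

\begin{coro}\label{counter}
Let $f\in\NN$, $E':=E^{1/p^f}$ and $m:=g+1+\varepsilon+nf$. Then $E'/F$ is a finite modular extension of exponent $f+\max\{g+h,\varepsilon_3,\ldots,\varepsilon_n\}$, and $H^{n+1}_{p^m}(E'/F)$ is not generated by symbols.
\end{coro}

\begin{prf}
We can write $E=F(\sqrt[p^{e_1}]{z_1},\ldots,\sqrt[p^{e_N}]{z_N})$ with a $p$-basis $z_1,\ldots,z_N$ of $F$ and integers $e_i\geq0$. The field $E'$ is obtained by replacing each $e_i$ by $e_i+f$. This proves the first assertion.

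The map $x\mapsto x^{p^f}$ is an isomorphism $E'\to E$. Its restriction to $E$ acts on $H^{n+1}_{p^\infty}(E)$ as multiplication by $p^{nf}$, as one sees on symbols. Hence $\cK':=H^{n+1}_{p^\infty}(E'/F)$ consists of all $\alpha$ with $p^{nf}\alpha\in\cK$. By divisibility we get $p^{nf}\cK'=\cK$, and so $p^{m-1}\cK'=p^{g+\varepsilon}\cK$.

The class $\tau$ of Proposition \ref{exist} can thus be written as $p^{m-1}\alpha$ with $\alpha\in\cK'$. Since $p\tau=0$, we have $\alpha\in H^{n+1}_{p^m}(E'/F)$. If $\alpha$ were a sum of symbols of level $m$ in $\cK'$, then $\tau$ would be a sum of symbols of level $1$ in $p^{g+\varepsilon}\cK$. By Proposition \ref{tame}, the class $\tau_L$ would be tame, which it is not. \hfill$\square$
\end{prf}

Combining this with the previous section, we obtain our final result.

\begin{theo}\label{class}
Fix a prime $p$ and integers $m,n,e,r\geq1$.
\begin{enumerate}
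\item[(i)] The kernel $H^{n+1}_{p^m}(E/F)$ is generated by symbols for all purely inseparable extensions $E/F$ of exponent at most $e$ in characteristic $p$ if and only if $\min\{m,n,e\}=1$ or $m\geq ne-1$.
\item[(ii)] It is generated by symbols for all purely inseparable extensions in characteristic $p$ which are generated by $r$ elements if and only if $\min\{m,n,r\}=1$.
\end{enumerate}
Whenever one of these conditions fails, there is a counterexample which is finite and modular.
\end{theo}

\begin{prf}
The conditions are sufficient by Corollary \ref{n1}, Theorem \ref{e1} and Theorem \ref{top}.

For the converse in (ii), let $m,n\geq2$. We apply Corollary \ref{counter} to the construction with two elements $b_1,b_2$, with $g=m-1$, $\varepsilon=f=0$ and any $h$ such that $p^{2h-2}>n$. This gives a counterexample with two generators.

For the converse in (i), let $n,e\geq2$ and $2\leq m\leq ne-2$. Put
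$$f:=\max\{0,\,m-(n-1)e\},\qquad e':=e-f,\qquad m':=m-nf .$$
Then $e'\geq2$. If $f>0$, we have $m'=(n-1)e'$. So in all cases $2\leq m'\leq(n-1)e'$, and we can write
$$m'=g+1+\varepsilon_3+\ldots+\varepsilon_n\quad\text{with }1\leq g\leq e'-1\text{ and }0\leq\varepsilon_i\leq e'.$$
Put $h:=e'-g$, and take the number of elements $b_i$ so large that \eqref{size} holds. Corollary \ref{counter} then gives a modular extension of exponent $f+e'=e$ whose kernel at level $m'+nf=m$ is not generated by symbols. \hfill$\square$
\end{prf}

\begin{rem}
The first case in which symbols do not suffice is $m=n=e=2$. For odd $p$, we may take $g=h=1$ and $r=3$. This gives an extension $E=F(\sqrt[p^2]{b_1},\sqrt[p^2]{b_2},\sqrt[p^2]{b_3})$ of degree $p^6$ such that $H^3_{p^m}(E/F)$ is generated by symbols for every $m$ except $m=2$. For $p=2$, the same holds with four elements $b_i$.
\end{rem}

\end{document}
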